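# Nash Flows Over Time with Non-Permutable Origin-Destination Pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nash flows over time in the deterministic queuing model can be built from static thin flows when all traffic shares its origin or its destination, or when users may choose their origin. We determine exactly how far this approach, which rests on a single family of node labels, extends to prescribed origin-destination pairs. Add a return arc from every destination to its origin. Common labels exist for all transit times, capacities and inflow rates if and only if no directed cycle contains two return arcs. The condition covers, for example, freeway corridors with arbitrary pairs and planar networks traversed by parallel streams. For all such networks we construct Nash flows over time from thin circulations. We prove that their travel times are unique, depend continuously on the data and, for constant inflow, reach a steady state in finite time. For planar networks with terminals on the boundary, we determine exactly which orders of the terminals guarantee uniqueness.

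## 1 Introduction

A road user usually has a fixed origin and a fixed destination, and different users have different ones. Equilibria of dynamic traffic models are known to exist in this generality, but their structure is understood mainly when the origins or the destinations coincide. We ask which networks with several origin-destination pairs share this structure.

**Flows over time.** Flows over time go back to Ford and Fulkerson [5]. Each arc has a transit time and a capacity. In the deterministic queuing model of Vickrey [16], flow in excess of the capacity waits in a first-in-first-out queue. A Nash flow over time is a flow in which almost every particle takes a fastest route.

**Nash equilibria and thin flows.** For one source and one sink, Koch and Skutella [11] described the derivatives of Nash flows over time as *thin flows with resetting*. Cominetti, Correa and Larré [2] turned this into a constructive existence proof. They also proved existence, non-constructively, for arbitrary pairs.

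Sering and Skutella [15] extended the construction to several sources and sinks, in a model where each particle may enter at any source. They left the structure of equilibria with prescribed pairs as an open problem. Sering [14] gave an infinite-dimensional description for arbitrary pairs and reduced the cases of a common origin and of a common destination to a single commodity.

Building on [3], Olver, Sering and Vargas Koch [13] proved uniqueness, continuity and convergence to a steady state in the single-commodity setting. As they explain, earlier uniqueness proofs by forward extension assumed right-differentiability. Thin flows can be computed in strongly polynomial time [1], but the number of phases can be infinite [12].

With several pairs, travel times need not be unique, as Iryo [8] showed. Iryo and Smith [9] obtained uniqueness results for *unidirectional* networks, in which a common node potential orders the vehicles. The synchronous flows below are a version of their idea.

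**Our contribution.** We identify the networks that force such a potential to exist, and call them *non-permutable*.

- In every non-permutable network we construct a Nash flow over time phase by phase. We prove that all Nash flows over time have its travel times, with no regularity assumption (Theorem 13). This contains the existence theorem of [15] and allows any number of distinct origins and destinations.
- The travel times are continuous in the data. For constant inflow they are eventually affine (Corollary 14 and Theorem 15).
- Every other network has an instance in which no Nash flow over time has common labels (Theorem 16).
- A cyclic order of terminals guarantees uniqueness in all planar networks if and only if it is $s_1,\dots,s_k,t_k,\dots,t_1$, up to renumbering (Theorem 17).

We borrow two ideas. Closing a thin flow by a resetting return arc appears, for one commodity, in [1]. Deriving local uniqueness from a steady-state potential is due to [13], and our potential is modeled on those of [3, 13].

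**Outline.** Section 2 introduces the networks and Section 3 the dynamics. Section 4 contains the construction, and Section 5 treats uniqueness and long-term behavior. Section 6 gives the converse results. Longer proofs are in the appendix.

## 2 Networks with Several Origin-Destination Pairs

A *network* is a finite directed graph $G=(V,E)$ with pairs $(s_i,t_i)$, $i=1,\dots,k$, where $t_i\ne s_i$ is reachable from $s_i$. Different pairs may share nodes. Paths and cycles are directed and simple, and a single node counts as a path. Let $R$ be a set of new *return arcs* $e_i=t_is_i$, one for each pair.

**Definition 1 (Non-permutable network).** The network is *non-permutable* if every cycle of $(V,E\cup R)$ contains at most one return arc.

Deleting the return arcs from a cycle that has $m\ge 2$ of them leaves $m$ node-disjoint paths. These join the origins of $m$ pairs to a cyclic permutation of their destinations. The name follows a related notion of Gessel and Viennot [7]. For static flows, topological conditions that reduce several commodities to one were studied by Evans [4].

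**Lemma 2.** *A network is non-permutable in each of the following cases.*

1. *Some node lies on every path from an origin to a destination. This includes a common origin and a common destination.*
2. *$G$ is drawn without crossings in a disc, with distinct terminals on the boundary in the cyclic order $s_1,\dots,s_k,t_k,\dots,t_1$.*
3. *$G$ is an orientation of a forest, and the pairs are arbitrary.*

*The property is preserved if an arc $uv$ is replaced by a graph on $u$, $v$ and new nodes that contains a $u$-$v$-path and has no arc entering $u$ or leaving $v$.* [Proof in B.1.]

Case 2 includes grids of two-way streets. Case 3 includes a freeway with traffic from every on-ramp to every later off-ramp. By the last statement, each freeway segment may itself be a network with route choice.

## 3 Flow Dynamics

Each $e\in E$ has a transit time $\tau_e\ge0$ and a capacity $\nu_e>0$. Every cycle of $G$ has positive total transit time. Commodity $i$ has an inflow rate $r_i\colon[0,\infty)\to[0,\infty)$, a bounded right-continuous step function with finitely many jumps in each bounded interval. We write
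$$U_i(\theta)=\int_0^\theta r_i,\qquad N=\sum_{e\in E}\nu_e+\sum_i\sup r_i .$$

**Arcs.** Let the cumulative inflow $F_e^+$ be nondecreasing and Lipschitz with $F_e^+(0)=0$. A particle entering $e$ at time $\theta$ leaves at the *exit time*
$$T_e(\theta)=\tau_e+\max_{0\le\vartheta\le\theta}\Big(\vartheta+\frac{F_e^+(\theta)-F_e^+(\vartheta)}{\nu_e}\Big).\tag{1}$$
Its waiting time is $T_e(\theta)-\theta-\tau_e\ge0$. The cumulative outflow $F_e^-$ vanishes on $[0,\tau_e]$ and satisfies $F_e^-(T_e(\theta))=F_e^+(\theta)$.

This is the usual point queue [2, 15]. We use its standard properties: $T_e$ is nondecreasing and Lipschitz, and $F_e^-$ is $\nu_e$-Lipschitz with slope exactly $\nu_e$ on $[\theta+\tau_e,T_e(\theta)]$. For a path $P$, let $T_P$ be the composition of the exit times along $P$, and $T_{P,v}$ the composition up to node $v$.

**Flows over time.** Let $\mathcal P_i$ be the set of $s_i$-$t_i$-paths in $G$. Paths of different commodities are regarded as distinct. A *flow over time* consists of functions $F_e^+$ and measures $\mu_P$ on the departure times such that $\sum_{P\in\mathcal P_i}\mu_P$ has density $r_i$ and
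$$F_e^+(\theta)=\sum_{P\ni e}\mu_P\{\sigma: T_{P,u}(\sigma)\le\theta\}\qquad\text{for } e=uv\in E.\tag{2}$$
The same formula then holds for $F_e^-$, with $v$ in place of $u$. The earliest arrival time of commodity $i$ is $A_i=\min_{P\in\mathcal P_i}T_P$.

**Definition 3 (Nash flow over time).** A flow over time is a *Nash flow over time*, or *Nash flow*, if $T_P=A_i$ holds $\mu_P$-almost everywhere for all $i$ and $P\in\mathcal P_i$.

**Return arcs.** The volume of commodity $i$ that has arrived by time $\theta$ is $D_i(\theta)=\sum_{P\in\mathcal P_i}\mu_P\{T_P\le\theta\}$. Set $F_{e_i}^+=D_i$ and $F_{e_i}^-=U_i$. Then (2) gives flow conservation at every node of $(V,E\cup R)$:
$$\sum_{e\in\delta^+(v)}F_e^+(\theta)=\sum_{e\in\delta^-(v)}F_e^-(\theta).\tag{3}$$
In particular, all $F_e^+$ and $D_i$ are $N$-Lipschitz. In a Nash flow, $D_i(\theta)$ is the integral of $r_i$ over $\{A_i\le\theta\}$. Since $D_i$ is continuous, no level set of $A_i$ carries inflow, and so
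$$D_i(A_i(\sigma))=U_i(\sigma).\tag{4}$$
We also give each return arc an exit time,
$$T_{e_i}(\theta)=\sup\{\sigma\ge0: U_i(\sigma)\le D_i(\theta)\}\in[0,\infty].$$
It is the departure time of the first particle that has not arrived by time $\theta$. In compositions we set $T_e(\infty)=\infty$.

## 4 Synchronous Nash Flows over Time

**Definition 4 (Front, synchronous flow).** A *front* of a Nash flow is a vector $a\in[0,\infty)^V$ with
$$a_v\le T_e(a_u)\qquad\text{for all } e=uv\in E\cup R.$$
A *common labeling* is a continuous nondecreasing curve of fronts $\ell(\phi)$, $\phi\ge0$, with $\ell(0)=0$ and all coordinates unbounded. The Nash flow is *synchronous* if it has a common labeling.

On $e_i$ the inequality reads $U_i(a_{s_i})\le D_i(a_{t_i})$, so the set of fronts is closed. A common labeling numbers the particles of all commodities so that particle $\phi$ passes each node $v$ of its route at time $\ell_v(\phi)$ (see B.8). The next lemma gives the identity on which the constructions in [2, 11, 15] rest.

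**Lemma 5.** *Let $a$ be a front. Then $F_e^+(a_u)=F_e^-(a_v)$ for all $e=uv\in E\cup R$, and these values form a circulation. Moreover, $T_e(a_u)=\max\{a_v,a_u+\tau_e\}$ for $e\in E$, and $T_{e_i}(a_{t_i})=a_{s_i}$ if $r_i(a_{s_i})>0$.*

*Proof.* Each difference $F_e^+(a_u)-F_e^-(a_v)$ is nonnegative. Adding (3) at time $a_v$ over all $v$ shows that the differences sum to zero. So each is zero, and (3) gives a circulation.

If $e\in E$ and $a_v<T_e(a_u)$, then $F_e^-$ is constant on $[a_v,T_e(a_u)]$. This forces $T_e(a_u)=a_u+\tau_e$. The last claim holds because $U_i$ increases strictly to the right of $a_{s_i}$. ∎

**Thin circulations.** In [15] the share of each sink is part of the input. Here it depends on the speed at which the label of the corresponding origin advances. The return arcs express this dependence.

**Definition 6 (Thin circulation).** Let $B^*\subseteq B$ be arc sets with positive capacities. A *thin circulation* for $(B,B^*)$ is a circulation $y\ge0$ on $B$ together with node labels $\lambda\ge0$ such that, for all $e=uv\in B$:

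- (TC1) $y_e\le\nu_e\lambda_v$;
- (TC2) $y_e=\nu_e\lambda_v$ if $e\in B^*$ or $\lambda_v>\lambda_u$;
- (TC3) $y_e=0$ if $e\notin B^*$ and $\lambda_v<\lambda_u$.

Given $a\in[0,\infty)^V$, an arc $e=uv\in E$ is *active* if $a_v\ge a_u+\tau_e$, and *resetting* if the inequality is strict. The return arc $e_i$ is active and resetting, with capacity $\nu_{e_i}=r_i(a_{s_i})$, if this rate is positive. Otherwise it is inactive. Let $E'_a$ and $E^*_a$ be the sets of active and resetting arcs. A *thin circulation at $a$* is one for $(E'_a,E_a^*)$, extended by zero to the other arcs.

**Lemma 7.** *Let $\ell$ be a nondecreasing Lipschitz curve of fronts, and set $x_e=F_e^-\circ\ell_v$ for $e=uv$. For almost all $\xi$, the pair $(x'(\xi),\ell'(\xi))$ is a thin circulation at $\ell(\xi)$, and $\ell'_u(\xi)=\ell'_v(\xi)$ on every active, non-resetting arc $uv$.* [Proof in B.2.]

**Lemma 8.** *Every $(B,B^*)$ has a thin circulation with $\sum_v\lambda_v=1$. In every thin circulation, $uv\in B$ and $\lambda_v>0$ imply $\lambda_u>0$.* [Proof in B.3.]

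On a strongly connected graph, thin circulations are the equilibria of the linear exchange market of [1]. The goods are the nodes and $\lambda$ is the price vector. Trader $e=uv$ owns $\nu_e$ units of $v$ and spends $y_e$ on $u$. It has unit utility for $u$, and also for $v$ if $e\notin B^*$. For rational data a thin circulation can therefore be computed in strongly polynomial time [6].

**Constructing Nash flows.** We integrate thin circulations, starting from the zero vector.

**Definition 9 (Trajectory).** A *trajectory* is a continuous curve $\ell\colon[0,\infty)\to[0,\infty)^V$ with $\ell(0)=0$ and all coordinates unbounded, together with a partition of $[0,\infty)$ into *phases* $[\phi,\phi+\alpha)$. On each phase we require:

- $\ell$ has a constant derivative $\lambda$ with $\sum_v\lambda_v=1$;
- for some $y$, the pair $(y,\lambda)$ is a thin circulation at every point of the phase;
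- the active arcs, the resetting arcs and their capacities are constant on the interior of the phase.

**Theorem 10.** *Every instance has a trajectory. If the inflow rates are constant, there is one with finitely many different derivatives. If the network is non-permutable, every trajectory defines a Nash flow over time by $F_e^+(\ell_u(\phi))=\int_0^\phi y_e$.*

To keep all labels growing, we always advance a part of the network from which the smallest label can be reached along active arcs. Non-permutability ensures that a cycle decomposition of $y$ sends each commodity to its own destination. [Proof in B.4.]

## 5 Uniqueness and Long-Term Behavior

We now start from an arbitrary Nash flow. A return arc leads back in time, and the relevant property is that a whole cycle never does:
$$T_C(\theta)\ge\theta\quad\text{for every cycle $C$ of $(V,E\cup R)$, every starting node, and all }\theta\ge0.\tag{C}$$

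**Lemma 11.** *A Nash flow satisfies* (C) *if it is synchronous or if the network is non-permutable.*

*Proof.* Let $C$ start at $v$. In the first case, choose a front with $a_v=\theta$ and chain its inequalities around $C$.

In the second case the claim is clear if $C\subseteq E$. Otherwise $C$ consists of a $v$-$t_i$-path $Q$, the arc $e_i$, and an $s_i$-$v$-path $P$, where $PQ\in\mathcal P_i$. Let $\sigma=T_{e_i}(T_Q(\theta))$ and suppose that $T_P(\sigma)<\theta$. By continuity, $T_P(\sigma')\le\theta$ for some $\sigma'>\sigma$. Then $A_i(\sigma')\le T_Q(\theta)$, and (4) gives $U_i(\sigma')\le D_i(T_Q(\theta))$. This contradicts the definition of $\sigma$. ∎

**Theorem 12.** *Let a Nash flow satisfy* (C)*, let $a$ be a front, and let $(y,\lambda)$ be any thin circulation at $a$. Then $a+\xi\lambda$ is a front for all sufficiently small $\xi\ge0$.*

The proof compares the exit times with the linear functions predicted by $\lambda$. A weighted sum of the deviations starts at zero and is nonnegative. The inequality $1-t\le-\log t$ shows that it cannot increase, and the case of equality shows that every deviation vanishes. [Proof in B.5.]

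**Theorem 13 (Main theorem).** *In a non-permutable network, Nash flows over time exist and can be constructed from thin circulations. Every trajectory $\ell$ is a common labeling of every Nash flow. In particular, all Nash flows have the same exit times, given by*
$$T_e(\ell_u(\phi))=\max\{\ell_v(\phi),\ell_u(\phi)+\tau_e\}\qquad\text{for } e=uv\in E,$$
*and hence the same arrival times $A_i$. In an arbitrary network, the last two assertions hold for all synchronous Nash flows.*

*Proof.* Existence is Theorem 10. By Lemma 11, the Nash flows in question satisfy (C). Fix one, and note that $\ell(0)=0$ is a front. Let $\phi^*$ be the supremum of all $\phi$ such that $\ell([0,\phi])$ consists of fronts. If $\phi^*$ were finite, then $\ell(\phi^*)$ would be a front by closedness. Theorem 12, applied to the phase containing $\phi^*$, would then contradict the choice of $\phi^*$.

The formula follows from Lemma 5. It determines $T_e$ because $\ell_u$ maps onto $[0,\infty)$. ∎

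The multi-source multi-sink flows of [15] arise from an instance with a common origin. [See A.3.]

**Corollary 14.** *Fix a non-permutable network. Let a sequence of instances with uniformly bounded inflow rates converge to an instance, in the sense that $\tau^n\to\tau$, $\nu^n\to\nu$, and $U_i^n\to U_i$ pointwise. Then the equilibrium exit times $T_e^n$, $e\in E$, converge locally uniformly to $T_e$.* [Proof in B.6.]

**Theorem 15.** *In a non-permutable network with constant inflow rates $r_i>0$, all equilibrium waiting times are affine from some finite time on. They are all eventually constant if and only if there is a static multi-commodity flow with values $r_i$ that respects the capacities.* [Proof in B.7.]

## 6 Permutable Networks

**Common labels.** The obstacle identified in [15] is a cyclic dependence between commodities. To formalize it, call $(P,\sigma)$ a *particle* if $P\in\mathcal P_i$, $r_i(\sigma)>0$ and $T_P(\sigma)=A_i(\sigma)$. An *overtaking cycle* is a cyclic sequence of particles, each of which passes some node strictly before its successor passes the same node.

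**Theorem 16.** *For every network, the following are equivalent.*

1. *The network is non-permutable.*
2. *For all transit times, capacities and inflow rates, every Nash flow is synchronous.*
3. *For all transit times, capacities and inflow rates, some Nash flow is synchronous.*

*If $G$ is acyclic and every arc lies on a path of some commodity, they are also equivalent to:*

4. *For all transit times, capacities and inflow rates, no Nash flow has an overtaking cycle.*

[Proof in B.8.]

**Multiple equilibria.** Uniqueness can fail even in an acyclic planar network with two commodities.

**Theorem 17.**

1. *There is an acyclic planar instance with two commodities and constant inflow rates that has three Nash flows with different arrival times. Exchanging its two destinations makes the network non-permutable.*
2. *Fix a cyclic order of $2k$ distinct terminals on the boundary of a disc. Arrival times are unique in all instances drawn without crossings in the disc if and only if the order is $s_1,\dots,s_k,t_k,\dots,t_1$ after renumbering the commodities.*
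3. *Fix a list of origin-destination pairs. Arrival times are unique in all instances with these pairs if and only if the pairs have a common origin or a common destination.*

In the example, the main route of each commodity passes two bottlenecks in series. The other commodity uses the same two bottlenecks in parallel, as side routes. When one commodity moves flow to its side routes, it pushes the other to do the same. [Proof in B.9.]

## 7 Conclusion and Outlook

The construction of Nash flows over time from one family of labels extends to exactly the non-permutable networks. Uniqueness, continuity and convergence to a steady state extend with it. As for one commodity, the construction may need infinitely many phases.

For an individual network, non-permutability is sufficient for uniqueness but not necessary. A one-way ring, for example, can be permutable although it offers no route choice. We do not know an exact characterization of uniqueness network by network. It would also be useful to recognize non-permutable acyclic networks efficiently when $k$ is part of the input.

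## References

1. R. Cominetti, J. Correa, A. Cristi, N. Olver, T. Oosterwijk, L. Vargas Koch. Computing thin flows in dynamic equilibria via linear exchange markets. arXiv:2612.24912, 2026.
2. R. Cominetti, J. Correa, O. Larré. Dynamic equilibria in fluid queueing networks. *Oper. Res.* 63:21–34, 2015.
3. R. Cominetti, J. Correa, N. Olver. Long-term behavior of dynamic equilibria in fluid queuing networks. *Oper. Res.* 70:516–526, 2022.
4. J. R. Evans. A single-commodity transformation for certain multicommodity networks. *Oper. Res.* 26(4), 1978.
5. L. R. Ford, D. R. Fulkerson. Constructing maximal dynamic flows from static flows. *Oper. Res.* 6:419–433, 1958.
6. J. Garg, L. A. Végh. A strongly polynomial algorithm for linear exchange markets. *Oper. Res.* 71:487–505, 2023.
7. I. Gessel, X. Viennot. Determinants, paths, and plane partitions. Preprint, 1989.
8. T. Iryo. Multiple equilibria in a dynamic traffic network. *Transp. Res. B* 45:867–879, 2011.
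9. T. Iryo, M. J. Smith. On the uniqueness of equilibrated dynamic traffic flow patterns in unidirectional networks. *Transp. Res. B* 117:757–773, 2018.
10. S. Kakutani. A generalization of Brouwer's fixed point theorem. *Duke Math. J.* 8:457–459, 1941.
11. R. Koch, M. Skutella. Nash equilibria and the price of anarchy for flows over time. *Theory Comput. Syst.* 49:71–97, 2011.
12. L. Mocq, N. Olver, Y. Yang. Zeno behavior in Nash flows over time. Manuscript, 2026.
13. N. Olver, L. Sering, L. Vargas Koch. Continuity, uniqueness, and long-term behavior of Nash flows over time. *Oper. Res.* 74:1748–1769, 2026.
14. L. Sering. Multi-commodity Nash flows over time. arXiv:2010.02184, 2020.
15. L. Sering, M. Skutella. Multi-source multi-sink Nash flows over time. arXiv:1807.01098, 2018.
16. W. S. Vickrey. Congestion theory and transport investment. *Amer. Econ. Rev.* 59:251–260, 1969.

## A Additional Lemmas

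### A.1 Earliest arrival times with return arcs

For $B\subseteq E\cup R$ and $b\in[0,\infty)^V$, define
$$\operatorname{cl}_B(b)_v=\min\{T_P(b_w): w\in V,\ P\text{ a $w$-$v$-path in }B\}.$$
The trivial path shows that $\operatorname{cl}_B(b)\le b$.

**Lemma 18.** *Under* (C)*, the vector $c=\operatorname{cl}_B(b)$ satisfies $c_v\le T_e(c_u)$ for all $e=uv\in B$.*

*Proof.* Let $c_u=T_P(b_w)$. If $v\notin P$, then $P$ followed by $e$ is a path, and we are done. Otherwise it consists of a $w$-$v$-path $Q$ and a cycle $C$. Then $T_e(c_u)=T_C(T_Q(b_w))\ge T_Q(b_w)\ge c_v$. ∎

### A.2 The potential

Let $\ell(\xi)$ be a nondecreasing Lipschitz curve of fronts with $\ell(0)=a$, and define $x$ as in Lemma 7. Let $(y,\lambda)$ be a thin circulation for $(B,B^*)$, with $\lambda>0$ at both ends of every arc of $B$. Assume:

- (a) $x'_e=0$ almost everywhere for $e\notin B$;
- (b) every $e\in B^*$ is resetting along the whole curve, with capacity $\nu_e$;
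- (c) every $e=uv\in B\setminus B^*$ lies in $E$ and satisfies $a_v\le a_u+\tau_e$.

For $e=uv\in B$, let $\gamma_e=\lambda_v/\lambda_u$ if $e\in B^*$, and $\gamma_e=\max\{1,\lambda_v/\lambda_u\}$ otherwise. Set
$$\Delta_e=T_e(\ell_u)-a_v-\gamma_e(\ell_u-a_u),\qquad \Psi=\sum_{e\in B}\nu_e\Delta_e .$$
By Lemma 5, these are Lipschitz functions of $\xi$.

**Lemma 19.** *We have $\Psi\ge0$. Almost everywhere $\Psi'\le0$, with equality only if $\Delta'_e=0$ for all $e\in B$.*

*Proof.* Write $d=\ell-a$ and $h_v=d_v/\lambda_v$. By Lemma 5, $T_e(\ell_u)-a_v$ equals $d_v$ on $B^*$. By (c), it is at least $\max\{d_u,d_v\}$ on $B\setminus B^*$. There are three cases.

- If $e\in B^*$ or $\lambda_v>\lambda_u$, then $\Delta_e\ge\lambda_v(h_v-h_u)$ and $y_e=\nu_e\lambda_v$.
- If $e\notin B^*$ and $\lambda_v=\lambda_u$, then $\Delta_e\ge\lambda_v\max\{h_v-h_u,0\}$ and $0\le y_e\le\nu_e\lambda_v$.
- If $e\notin B^*$ and $\lambda_v<\lambda_u$, then $\Delta_e\ge0$ and $y_e=0$.

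In each case $\nu_e\Delta_e\ge y_e(h_v-h_u)$. Since $y$ is a circulation, summing gives $\Psi\ge0$.

We turn to the derivative and use Lemma 7. If $x'_e>0$, then $h'_u,h'_v>0$ by (TC1) and Lemma 8. We claim that almost everywhere
$$\nu_e\Delta_e'\le x'_e\Big(1-\frac{h'_u}{h'_v}\Big)\ \text{ if }x'_e>0,\qquad \Delta'_e\le0\ \text{ if }x'_e=0.\tag{5}$$

*Case 1: $e$ is resetting at $\ell(\xi)$.* Then $x'_e=\nu_e\lambda_vh'_v$ and $\Delta'_e=\ell'_v-\gamma_e\ell'_u\le\lambda_v(h'_v-h'_u)$. This gives (5).

*Case 2: $e$ is not resetting at $\ell(\xi)$.* Then $e\notin B^*$, so $\gamma_e\ge1$, and $T_e(\ell_u)=\ell_u+\tau_e$. At almost all such $\xi$ we get $\Delta'_e=(1-\gamma_e)\ell'_u\le0$. If $x'_e>0$, then $e$ is active, so $\ell'_u=\ell'_v$ and $x'_e\le\nu_e\ell'_u$. Hence
$$\nu_e\Delta'_e\le x'_e(1-\gamma_e)\le x'_e(1-\lambda_v/\lambda_u)=x'_e(1-h'_u/h'_v).$$

By (a), $x'$ is a circulation on $B$. Therefore
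$$\Psi'\le\sum_{x'_e>0}x'_e\Big(1-\frac{h'_u}{h'_v}\Big)\le\sum_{x'_e>0}x'_e(\log h'_v-\log h'_u)=0 .$$
If $\Psi'=0$, then $h'_u=h'_v$ on the support of $x'$ and all inequalities (5) are tight. Thus every $\Delta'_e$ is zero. ∎

### A.3 Free choice of the source

An instance of [15] has sources $o_i$ with rates $\rho_i$ and sinks $t_j$ with shares $d_j>0$, and each source reaches a sink. All particles wait in front of the sources from the start.

Add a node $s$ and arcs $so_i$ with transit time $0$ and capacity $\rho_i$. For $M>2$, use auxiliary commodities $(s,o_i)$ with rate $M\rho_i$ on $[0,1)$, and commodities $(s,t_j)$ with rate $Md_j$ on $[1,\infty)$. The rates are zero at other times. This network is non-permutable. Start the construction with a phase in which $\lambda$ is proportional to $1$ at $s$ and to $M$ elsewhere. The auxiliary commodities then use only the new arcs and occupy them until time $M$.

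Particle $\phi$ of [15] leaves $s$ at time $1+\phi/M$. Write its exit time from $so_i$ as $M+\sigma$. The original arcs are empty until time $M$, and their inflow rates are bounded independently of $M$. So the particle can reach some sink $t_j$ by time $M+c(1+\sigma)$. By (4), volume $d_j\phi$ has arrived there by then. Hence $\sigma\ge c'\phi-1$, where $c,c'>0$ do not depend on $M$.

For $M\ge1/c'$ we obtain $M+\sigma>1+\phi/M$, so the queues on the new arcs never run empty. From time $M$ on, each source thus emits flow at rate $\rho_i$ in the order of $\phi$. The arc $so_i$ is resetting, so it is a fastest way to $o_i$. Shifting time by $M$ gives a Nash flow over time with demands in the sense of [15].

## B Proofs

### B.1 Proof of Lemma 2

Suppose that a cycle contains return arcs $e_i$, $i\in I$, with $|I|\ge2$. It yields disjoint paths $Q_i$ from $s_i$ to $t_{\pi(i)}$, where $\pi$ is a cyclic permutation of $I$.

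In case 1 this is impossible. In case 2 there are $i<j$ with $\pi(i)>\pi(j)$. The ends of $Q_i$ and $Q_j$ then alternate on the boundary, so the paths meet. In case 3, contract every $Q_i$. The result is an oriented forest in which the $s_i$-$t_i$-paths form a closed directed walk through distinct nodes, a contradiction.

Finally, a cycle with a return arc can use a substituted graph only along one $u$-$v$-path. Replacing this path by $uv$ gives a cycle of the original network with the same return arcs. ∎

### B.2 Proof of Lemma 7

By Lemma 5, $x'$ is a circulation, and it is nonnegative. Consider a point where all derivatives exist. On a return arc, differentiating from the right gives $x'_{e_i}=r_i(\ell_{s_i})\ell'_{s_i}$, as required.

For $e\in E$, (TC1) holds because $F_e^-$ is $\nu_e$-Lipschitz. If $e$ is resetting, then $F_e^-$ has slope $\nu_e$ to the left of $\ell_v=T_e(\ell_u)$, so $x'_e=\nu_e\ell'_v$. If $e$ is inactive, then $F_e^-$ is constant on $[\ell_v,\ell_u+\tau_e]$, so $x'_e=0$. On the set where $\ell_v-\ell_u=\tau_e$, we have $\ell'_u=\ell'_v$ almost everywhere, and (TC2) and (TC3) impose nothing. ∎

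### B.3 Proof of Lemma 8

For $\lambda$ in the unit simplex, let $Y(\lambda)$ be the set of all $y\ge0$ satisfying (TC1)–(TC3), without flow conservation. It is nonempty, convex and compact, and $Y$ has a closed graph. For $\varepsilon>0$ with $\varepsilon\sum_{e\in B}\nu_e\le1$, the correspondence
$$\lambda\mapsto\Big\{\big(\lambda_v+\varepsilon\, y(\delta^+(v))-\varepsilon\, y(\delta^-(v))\big)_v: y\in Y(\lambda)\Big\}$$
maps the simplex into itself and has the same properties. Kakutani's theorem [10] gives a fixed point, at which $y$ is a circulation.

If $e=uv\in B$ and $\lambda_u=0<\lambda_v$, then $y_e>0$ by (TC2). By (TC1) no flow enters $u$, a contradiction. ∎

### B.4 Proof of Theorem 10

*Extension.* Suppose that $\ell$ is defined up to $\phi$, and let $a=\ell(\phi)$. Choose a node $o$ with smallest label. Choose a strongly connected component $K$ of $(V,E'_a)$ that has no entering arc and from which $o$ is reachable. Apply Lemma 8 on $K$ and extend by zero. The result $(y,\lambda)$ is a thin circulation at $a$. We make the same choice whenever $K$, the arc sets and the capacities are the same. For constant rates, only finitely many pairs then occur.

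Let $\alpha\in(0,1]$ be maximal such that the arc sets and capacities at $a+\xi\lambda$ are constant for $0<\xi<\alpha$. Set $\ell(\phi+\xi)=a+\xi\lambda$ for $\xi\le\alpha$. An arc whose status changes at $\xi=0$ has $a_v=a_u+\tau_e$. Either $\lambda_v>\lambda_u$, and it becomes resetting with $y_e=\nu_e\lambda_v$, or $\lambda_v<\lambda_u$, and it becomes inactive with $y_e=0$. So $(y,\lambda)$ remains a thin circulation throughout the phase.

The curve is Lipschitz, so it has a limit at any accumulation point of phases, and we continue from there. Transfinite recursion defines $\ell$ on $[0,\infty)$, with countably many phases and $\sum_v\ell_v(\phi)=\phi$.

*Queues.* Let $x(\phi)=\int_0^\phi y$. For $e=uv\in E$ we claim that
$$\max\{\ell_v(\phi),\ell_u(\phi)+\tau_e\}=\tau_e+\max_{\psi\le\phi}\Big(\ell_u(\psi)+\frac{x_e(\phi)-x_e(\psi)}{\nu_e}\Big).\tag{6}$$
Consider $m=\max\{\ell_v-\tau_e,\ell_u\}-x_e/\nu_e$. Inside a phase, its slope is $\lambda_v-y_e/\nu_e$ if $e$ is active and $\lambda_u$ otherwise. So $m$ is nondecreasing, and it is constant while $e$ is resetting. Also $m\ge\ell_u-x_e/\nu_e$, with equality whenever $e$ is not resetting, in particular at $0$. Thus $m$ is the running maximum of $\ell_u-x_e/\nu_e$, which is (6).

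*Unbounded labels.* Flow conservation and (TC1) give $y_e\le N\lambda_u$. By (6), $\ell_v\le\tau_e+(1+N/\nu_e)\ell_u$ for all $uv\in E$. Hence $\ell_{t_i}\le c(1+\ell_{s_i})$ for a constant $c$. On active arcs $uv\in E$ we have $\ell_u\le\ell_v$.

Following an active path from $K$ to $o$ therefore shows that all labels in $K$ are at most $c'(1+\min_v\ell_v)$ at the start of a phase, for a constant $c'$. Only these labels move, each by at most $1$. So $\max_v\ell_v\le c'(1+\min_v\ell_v)+1$ throughout. As the labels sum to $\phi$, all of them are unbounded.

*The Nash flow.* Let the network be non-permutable and take any trajectory. The proof of (6) applies to it. Active arcs of $E$ form no cycle, because cycles have positive transit time. Hence in each phase $y$ decomposes into cycles with exactly one return arc. These have the form $P+e_i$ with $P\in\mathcal P_i$. Call their weights $y_P$.

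Define $F_e^+(\ell_u(\phi))=x_e(\phi)$. This is well defined and Lipschitz since $y_e\le N\lambda_u$. Let $\mu_P$ be the image of the measure $y_P\,d\phi$ under $\ell_{s_i}$. We have $\sum_{P\in\mathcal P_i}y_P=y_{e_i}=r_i(\ell_{s_i})\ell'_{s_i}$, so these measures have total density $r_i$.

By (1) and (6), $T_e(\ell_u)=\max\{\ell_v,\ell_u+\tau_e\}$. Whenever $y_P>0$, the path $P$ is active, so $T_{P,u}(\ell_{s_i})=\ell_u$ at each of its nodes. The right side of (2) is therefore $\int_{\{\ell_u\le\theta\}}y_e\,d\phi=F_e^+(\theta)$. Finally, every $Q\in\mathcal P_i$ satisfies $T_Q(\ell_{s_i})\ge\ell_{t_i}$, with equality for the paths in use. This is the Nash condition. ∎

### B.5 Proof of Theorem 12

Let $K=\{v:\lambda_v>0\}$. Let $B$ be the set of arcs of $E'_a$ with head in $K$, and $B^*=B\cap E_a^*$. By Lemma 8, the tails of these arcs also lie in $K$. By (TC1), $y$ is supported on $B$.

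For $e=uv\in B$, Lemma 5 gives $T_e(a_u)=a_v$. Moreover, $T_e$ is Lipschitz on a right neighborhood of $a_u$. For $e=e_i$ this holds because there $T_e(\theta)=a_v+(D_i(\theta)-D_i(a_u))/\nu_e$. We claim that
$$T_e(\theta)>a_v\qquad\text{for } e=uv\in B\text{ and }\theta>a_u.\tag{7}$$
If $e\notin B^*$, then $T_e(\theta)\ge\theta+\tau_e>a_v$. If $e\in B^*$, then $y_e>0$, so $e$ is the first arc of a cycle $C\subseteq B$. Equality in (7) would give $T_C(\theta)=a_u<\theta$, contrary to (C).

Define $\ell(\xi)=\operatorname{cl}_B(a+\xi\lambda)$ for $0\le\xi\le\delta$, where $\delta>0$ is small. This curve is nondecreasing and Lipschitz. It starts at $a$ and is constant outside $K$. By (7), $\ell_v(\delta)>a_v$ for all $v\in K$.

Every $\ell(\xi)$ is a front. On $B$ this follows from Lemma 18. If the head $v$ of $e$ is outside $K$, then $\ell_v=a_v\le T_e(a_u)\le T_e(\ell_u)$. Each remaining arc is inactive at $a$, so $a_v<T_e(a_u)$. For a return arc this strict inequality holds because $U_i$ is constant to the right of $a_{s_i}$. Hence $\ell_v(\delta)\le T_e(a_u)$ for small $\delta$.

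Decrease $\delta$ so that inactive arcs stay inactive, resetting arcs stay resetting, and the rates $r_i(\ell_{s_i})$ stay constant. Then (a)–(c) of A.2 hold, and $\Delta_e(0)=0$ for all $e\in B$. Lemma 19 gives $\Psi\equiv0$ and then $\Delta_e\equiv0$. That is,
$$T_e(a_u+\sigma)=a_v+\gamma_e\sigma\qquad\text{for } e=uv\in B,\quad 0\le\sigma\le\ell_u(\delta)-a_u .$$
These intervals have positive length, and $\gamma_e\lambda_u\ge\lambda_v$. So for small $\xi$ the trivial paths attain the minima that define $\ell(\xi)$. Thus $a+\xi\lambda=\ell(\xi)$ is a front. ∎

### B.6 Proof of Corollary 14

Take a Nash flow for each instance. The cumulative arc and path inflows are uniformly Lipschitz. By Arzelà–Ascoli, every subsequence has a further subsequence along which they converge locally uniformly. By (1), so do the exit times.

Equation (2) and the Nash condition say that
$$\int g\,dF_e^+=\sum_{P\ni e}\int g\circ T_{P,u}\,d\mu_P,\qquad \int g\,(T_P-A_i)\,d\mu_P=0$$
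for all continuous $g$ with compact support. Since $T_{P,u}(\sigma)\ge\sigma$, the integrands have uniformly bounded supports, and both identities pass to the limit. Every limit is therefore a Nash flow, and Theorem 13 determines its exit times. ∎

### B.7 Proof of Theorem 15

Arcs on no cycle of $(V,E\cup R)$ lie on no path of any commodity and have no queue, so we delete them. Applying Lemma 8 in each strongly connected component gives a thin circulation $(y,\lambda)$ for $(B,B^*)=(E\cup R,R)$ with $\lambda>0$.

Call a nondecreasing Lipschitz function $g\colon[0,\infty)\to[0,\infty)$ *almost linear with slope $\gamma>0$* if $g'=\gamma$ outside a set of finite measure. Then $g(\theta)=\gamma\theta+O(1)$. A composition of such functions is almost linear, with the product of the slopes, because $\{g'=\gamma\}\cap g^{-1}(Z)$ has measure at most $|Z|/\gamma$. A finite minimum is almost linear with the smallest slope.

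Apply Lemma 19 with $a=0$ to a trajectory with finitely many derivatives. On each phase all $\Delta_e$ are affine, with slopes from a finite set. So there is $\eta>0$ such that on each phase either $\Psi'\le-\eta$ or all $\Delta_e$ are constant. Phases of the first kind have total length at most $\Psi(0)/\eta$, and their images under $\ell_u$ have finite measure. On the images of the other phases, $T_e$ has slope $\gamma_e$. Hence every $T_e$, $e\in E\cup R$, is almost linear with slope $\gamma_e$.

By Lemma 18, $\hat\ell(\xi)=\operatorname{cl}_{E\cup R}(\xi\lambda)$ is a nondecreasing Lipschitz curve of fronts. Since $\gamma_e\lambda_u\ge\lambda_v$, the trivial path has the smallest slope. So $\hat\ell_v$ is almost linear with slope $\lambda_v$.

Choose a large $\xi$ at which $\hat\ell'(\xi)=\lambda$ and Lemma 7 applies, and let $b=\hat\ell(\xi)$. Then $\lambda$ is the label vector of a thin circulation at $b$. As $\xi$ is large, $b_v-b_u-\tau_e$ has the sign of $\lambda_v-\lambda_u$ on every $uv\in E$ for which the latter is nonzero. The active and resetting arcs therefore do not change along the ray $b+\sigma\lambda$, $\sigma\ge0$. By Theorem 12 and closedness, the whole ray consists of fronts. By Lemma 5, the waiting time on $e$ at time $b_u+\sigma\lambda_u$ is
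$$\max\{0,\ b_v-b_u-\tau_e+\sigma(\lambda_v-\lambda_u)\},$$
which is affine in $\sigma\ge0$.

If a feasible static multi-commodity flow exists, close it by the return arcs and take it as $y$, with $\lambda\equiv1$. The waiting times are then eventually constant.

Conversely, if they are eventually constant, then $\lambda_v\le\lambda_u$ on $E$. By (TC3), equality holds where $y_e>0$. Decompose $y$ into cycles and discard those inside $E$. Each remaining cycle has the form $P+e_i$, and $\lambda$ is constant on it. Dividing its weight by this constant gives a static flow with values $r_i$, which respects the capacities by (TC1). ∎

### B.8 Proof of Theorem 16

Statement 1 implies 2 and 3 by Theorem 13.

*Failure of 2 and 3.* Let $C$ be a cycle with at least two return arcs. Set $\tau_e=0$ on $C\cap E$ and $\tau_e=1$ elsewhere. Let all inflow rates be $1$ and all capacities $k$. Sending each commodity along a shortest path creates no queue, so a Nash flow exists.

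Consider any Nash flow. For $e_i\in C$, the nodes $s_i$ and $t_i$ lie on different paths of $C\setminus R$. So every $s_i$-$t_i$-path has transit time at least $1$, and $T_{e_i}=0$ on $[0,1]$. Also $T_e(0)=0$ on $C\cap E$. Starting $C$ with a return arc gives $T_C(1)=0$. By Lemma 11, the flow is not synchronous.

*Statement 2 implies 4.* Let $(P,\sigma)$ be a particle of commodity $i$, let $a$ be a front, and let $v\in P$. If $\sigma\ge a_{s_i}$, then $T_{P,v}(\sigma)\ge a_v$. If $\sigma<a_{s_i}$, then
$$D_i(T_P(\sigma))=U_i(\sigma)<U_i(a_{s_i})=D_i(a_{t_i}).$$
Thus $T_P(\sigma)<a_{t_i}$, which forces $T_{P,v}(\sigma)<a_v$.

Given a common labeling, assign to the particle the number $\phi=\max\{\psi:\ell_{s_i}(\psi)\le\sigma\}$. By the above and continuity, $T_{P,v}(\sigma)=\ell_v(\phi)$ for all $v\in P$. The numbers would increase strictly around an overtaking cycle, so there is none.

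*Failure of 4.* Take $C$ and $\tau$ as above. Give $e\in E$ the length $\tau_e$, and give $e_i$ the length $-\operatorname{dist}(s_i,t_i)$. Then $C$ has negative length.

Lower the transit times one at a time, allowing negative values, each until its arc first lies on a shortest path of some commodity. The distances $\operatorname{dist}(s_i,t_i)$ do not change, shortest paths remain shortest, and $C$ stays negative. Then add $\pi_v-\pi_u$ to each $\tau_{uv}$, where $\pi$ is a large multiple of a topological numbering. This makes all transit times positive and preserves the shortest paths and the length of $C$. Splitting each commodity evenly over its shortest paths gives a Nash flow without queues.

Let $v_0,\dots,v_n=v_0$ be the nodes of $C$. For the $j$-th arc choose a used path containing it, or, if the arc is $e_i$, a used path of commodity $i$. For a particle $p_j$ on this path, the time at $v_j$ minus the time at $v_{j-1}$ is the length of the arc. Let $p_1$ pass $v_0$ at a large time, and let $p_{j+1}$ pass $v_j$ exactly $\varepsilon$ after $p_j$. For small $\varepsilon>0$, the particle $p_n$ passes $v_0$ before $p_1$. This is an overtaking cycle. ∎

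### B.9 Proof of Theorem 17

*Part 1.* The nodes are $p$, $q$ and $s_i,u_i,v_i,w_i,z_i,t_i$ for $i=1,2$. Write $j=3-i$. All transit times are zero and $r_1=r_2=16$. The first two columns of the table define the arcs and their capacities.

For $\kappa\in\{1,2,4\}$, let commodity $i$ send rate $16-2\kappa$ along its main route $s_i\,p\,u_i\,v_i\,w_i\,z_i\,t_i$. It sends rate $\kappa$ along each of the side routes $s_i\,u_j\,v_j\,q\,t_i$ and $s_i\,w_j\,z_j\,q\,t_i$. Put $g=1+\kappa$ and $\bar g=\kappa+1/g$.

An arc with constant inflow rate $f$ has $T_e(\theta)=\max\{1,f/\nu_e\}\,\theta$, and it divides the rate of each path by this slope. This gives the last two columns.

| Arc | Capacity | Inflow rate | Slope of $T_e$ |
|---|---|---|---|
| $s_ip$ | $1$ | $16-2\kappa$ | $16-2\kappa$ |
| $pu_i$ | $1$ | $1$ | $1$ |
| $s_ju_i,\ s_jw_i$ | $4$ | $\kappa$ | $1$ |
| $u_iv_i$ | $1$ | $g$ | $g$ |
| $v_iw_i$ | $1$ | $1/g$ | $1$ |
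| $w_iz_i$ | $1$ | $\bar g$ | $\bar g$ |
| $z_it_i$ | $1$ | $1/(g\bar g)$ | $1$ |
| $v_iq$ | $1/42$ | $\kappa/g$ | $42\kappa/g$ |
| $z_iq$ | $1/42$ | $\kappa/\bar g$ | $42\kappa/\bar g$ |
| $qt_i$ | $1$ | $1/21$ | $1$ |

All slopes are at least $1$. An $s_i$-$t_i$-path through $q$ contains $u_lv_lq$ or $w_lz_lq$ for some $l$. Its slope is therefore at least $42\kappa$, with equality on the side routes. The only path avoiding $q$ is the main route, whose slope is
$$(16-2\kappa)(1+\kappa+\kappa^2)=42\kappa-2(\kappa-1)(\kappa-2)(\kappa-4)=42\kappa .$$
We obtain three Nash flows, with $A_i(\theta)=42\theta$, $84\theta$ and $168\theta$.

For a straight-line drawing without crossings, put $p$ at $(1,0)$, $q$ at $(6,0)$, $s_1$ at $(0,2)$ and $t_2$ at $(7,2)$. Put $u_2,v_2,w_2,z_2$ at $(2,1),(3,1),(4,1),(5,1)$. Reflect in the horizontal axis for the other index. The terminals are the corners of a rectangle, in the cyclic order $s_1,s_2,t_1,t_2$. After the destinations are exchanged, Lemma 2 applies.

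*Parts 2 and 3.* Sufficiency follows from Lemma 2 and Theorem 13.

For necessity, add to the example the arcs $t_2s_1$ and $t_1s_2$ along the top and bottom of the rectangle, with transit time $1$. The graph is now strongly connected. Denote the prescribed terminals by $\hat s_i,\hat t_i$. Join each to one corner by two opposite arcs, with transit time $0$ towards the corner and $1$ away from it. All new arcs have capacity $16$. Two commodities, numbered $1$ and $2$, get rate $16$, and all others get rate $0$.

Suppose that, for $i=1,2$, the terminal $\hat s_i$ is joined to $s_i$ and $\hat t_i$ is joined to $t_i$ or to $s_j$. Then the simple $\hat s_i$-$\hat t_i$-paths are exactly the old $s_i$-$t_i$-paths with a fixed prefix and suffix, on which no queue forms. So the three Nash flows persist. It remains to arrange these attachments.

In part 3, pairs with neither a common origin nor a common destination include two with $\hat s_1\ne\hat s_2$ and $\hat t_1\ne\hat t_2$. Join $\hat t_i$ to $s_j$ if $\hat t_i=\hat s_j$, and to $t_i$ otherwise.

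In part 2, two pairs have one of three cyclic orders, up to reflection:
$$\hat s_1,\hat s_2,\hat t_2,\hat t_1;\qquad \hat s_1,\hat s_2,\hat t_1,\hat t_2;\qquad \hat s_1,\hat t_2,\hat s_2,\hat t_1 .$$
Suppose that every two pairs have the first order. Then the directed chords $\hat s_i\hat t_i$ are disjoint, and of any two exactly one lies to the right of the other. This relation is transitive, since a chord separates those on its left from those on its right. Numbering the chords accordingly gives the order $\hat s_1,\dots,\hat s_k,\hat t_k,\dots,\hat t_1$.

Any other arrangement therefore contains two pairs in the second or third order. Join $\hat t_1$ to $t_1$. Join $\hat t_2$ to $t_2$ in the second order and to $s_1$ in the third. Join every remaining terminal to the same corner as the last of these four terminals that precedes it on the boundary. The attachments respect the cyclic order of the corners, so they can be drawn without crossings. ∎
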